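\documentclass[12pt,leqno,oneside]{amsart}
\usepackage{mathrsfs,amsmath,amsthm,amssymb}
\usepackage{charter}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2cm,footskip=1cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Div}{Div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cLL}{\mathcal{L}^{2}}
\newcommand{\dV}{\mathrm{dV}}
\newcommand{\ddbar}{\partial\overline{\partial}}

\begin{document}

\title[Large deviations of random zeros]{Large deviations of random zeros from Bessel's inequality}
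\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation and hole probability estimates
of Drewitz, Liu and Marinescu for the zeros of Gaussian holomorphic sections
of high powers of a positive line bundle on a complete Hermitian manifold.
The space of $\cLL$-holomorphic sections may be infinite dimensional.
The proof uses the Bergman kernel only through its order of magnitude on the
diagonal. It rests on a single exponential moment bound, valid for every
Hermitian holomorphic line bundle, which we derive from Bessel's inequality
and the heat equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a connected complex manifold $X$ of dimension $n$ with a Hermitian
form $\Theta$, and write $g^{TX}$ for the associated Riemannian metric and
$\dV=\Theta^{n}/n!$ for its volume form. Let $(L,h_{L})$ be a holomorphic line
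bundle on $X$ with a smooth Hermitian metric, curvature $R^{L}$ and first Chern
form $c_{1}(L,h_{L})=\frac{\sqrt{-1}}{2\pi}R^{L}$. The square-integrable
holomorphic sections of $L$ form a separable Hilbert space $H^{0}_{(2)}(X,L)$,
whose dimension $d$ may be infinite. When $d\geq1$, an orthonormal basis
$\{S_{j}\}_{j=1}^{d}$ and independent standard complex Gaussian variables
$\eta_{j}$, with density $\pi^{-1}e^{-|w|^{2}}$, give the Gaussian holomorphic
section
\begin{equation}\label{eq:psi}
\psi=\sum_{j=1}^{d}\eta_{j}S_{j}.
\end{equation}
This paper is about the probability that the zeros of $\psi$ stray far from
their mean when $L$ is replaced by a high power $L^{p}$.

The mean was computed by Edelman and Kostlan \cite{EK} for Gaussian analytic
functions, and by Shiffman and Zelditch \cite{ShZ} for sections over compact
manifolds. Sodin \cite{So}, following Offord, proved a general exponential tail
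bound, which for $L^{p}$ gives probabilities of order $e^{-cp}$. The stronger
order $e^{-cp^{n+1}}$ was obtained for compact K\"ahler manifolds by Shiffman,
Zelditch and Zrebiec \cite{SZZ}, after the work of Sodin--Tsirelson \cite{ST}
and Zrebiec \cite{Zr} on Gaussian entire functions. Drewitz, Liu and Marinescu
extended it to noncompact manifolds, first under a growth condition on the
dimension \cite{DLM21} and then without one \cite[Theorems 1.2 and 1.3]{DLM}.
They later treated sections twisted by Toeplitz operators, with estimates that
are uniform in the test form \cite{DLM24}.

The proof in \cite{DLM} follows the scheme of \cite{SZZ} and has three parts.
The supremum of the section is bounded from above, by means of moments of order
$p^{n}$. It is then bounded from below, by sampling at about $p^{n}$ points and
controlling the covariance matrix with near-diagonal and off-diagonal
asymptotics of the Bergman kernel. Finally, a Poisson kernel argument on annuli
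converts these two bounds into an $\mathcal{L}^{1}$-bound for the logarithm of
the section.

We replace all three parts by one inequality. If
$P(x,x)=\sum_{j}|S_{j}(x)|^{2}_{h_{L}}$ is the Bergman kernel function and
$K\subset X$ is compact, then
\begin{equation}\label{eq:key}
\E\bigg[\exp\int_{K}\Big|\log\frac{|\psi(x)|_{h_{L}}}{\sqrt{P(x,x)}}\Big|\,
P(x,x)\,\dV(x)\bigg]\leq\exp\int_{K}P(x,x)\,\dV(x).
\end{equation}
No curvature assumption is needed here. For a positive bundle $L^{p}$ the weight
$P(x,x)$ has size $p^{n}$, so a deviation of size $p$ in the logarithm costs
$e^{-cp^{n+1}}$ by Markov's inequality. Besides textbook facts, the proof uses
only this estimate for the size of $P(x,x)$. No result of
\cite{SZZ,DLM21,DLM,DLM24} enters it.

The Gaussian lemma behind \eqref{eq:key} is a form of the geometric
Brascamp--Lieb inequality \cite{BL}, and neither the lemma nor the idea of its
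proof is new. A continuous version of that inequality is due to Barthe
\cite{Ba}. For its formulation in terms of correlated Gaussian variables, see
Chen--Dafnis--Paouris \cite{CDP} and, with a continuous parameter, Li--Huang
\cite{LH}. The heat flow method is that of Carlen--Lieb--Loss \cite{CLL} and
Bennett--Carbery--Christ--Tao \cite{BCCT}, and we use the supersolution form
found in \cite{BH,BB}. We prove the lemma in full, in half a page. Our
contribution is the observation that, for the measure $P(x,x)\dV$, its
hypothesis is Bessel's inequality for the basis $\{S_{j}\}$, and that the large
deviation estimate then follows directly. The closest argument we know for
random zeros is that of Buckley, Nishry, Peled and Sodin
\cite[Lemma 15]{BNPS}, who bound negative moments of a product of finitely many
Gaussian variables in terms of their covariance matrix.

The precise statements are given in the two subsections below.

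\subsection{The mean of the zero current}

For a holomorphic section $s\not\equiv0$, let $[\Div(s)]$ be the current of
integration over its zeros, counted with multiplicities. It acts on the space
$\Omega^{(n-1,n-1)}_{0}(X)$ of smooth compactly supported $(n-1,n-1)$-forms.
The Fubini--Study current is
\begin{equation}\label{eq:FS}
\gamma(L,h_{L})=c_{1}(L,h_{L})+\frac{\sqrt{-1}}{2\pi}\ddbar\log P(x,x).
\end{equation}
For completeness we include the following result, \cite[Theorem 1.1]{DLM},
with its classical proof (cf.\ \cite{ShZ,So}).

\begin{Theorem}\label{thm:mean}
If $d\geq1$, then \eqref{eq:psi} almost surely defines a nonzero holomorphic
section, the expectation of $[\Div(\psi)]$ exists as a current, and
$\E[[\Div(\psi)]]=\gamma(L,h_{L})$.
\end{Theorem}

\subsection{High powers of $L$: deviations and holes}

We now take the hypotheses of \cite{DLM}. The metric $g^{TX}$ is complete, and
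for some constants $\varepsilon,C_{0}>0$,
\begin{equation}\label{eq:hyp}
\sqrt{-1}R^{L}\geq\varepsilon\Theta,\qquad
\sqrt{-1}R^{\det}\geq-C_{0}\Theta,\qquad
|\partial\Theta|_{g^{TX}}\leq C_{0},
\end{equation}
where $R^{\det}$ is the Chern curvature of $\det T^{(1,0)}X$. We write $d_{p}$,
$P_{p}(x,x)$ and $\psi_{p}$ for the dimension, the Bergman kernel function and
the Gaussian section attached to $H^{0}_{(2)}(X,L^{p})$. For a test form
$\varphi$, put
\[
\|\varphi\|=\sup_{X}\big|\ddbar\varphi/\dV\big|.
\]
The main result is the large deviation theorem \cite[Theorem 1.2]{DLM}, which
we obtain in the following quantitative form.

\begin{Theorem}\label{thm:main}
Suppose that $g^{TX}$ is complete and satisfies \eqref{eq:hyp}, and let
$U\Subset X$ be open. There are $C>0$ and $p_{0}\in\N$ with the following
property. For all $p\geq p_{0}$ and $t>0$, outside an event of probability at
most $e^{-tp^{n}}$,
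\begin{equation}\label{eq:uniform}
\big|\big\langle[\Div(\psi_{p})]-p\,c_{1}(L,h_{L}),\varphi\big\rangle\big|
\leq C(1+t)\|\varphi\|
\quad\text{for all }\varphi\in\Omega^{(n-1,n-1)}_{0}(U).
\end{equation}
In particular, given $\delta>0$ and $\varphi\in\Omega^{(n-1,n-1)}_{0}(U)$,
there is $c>0$ such that for all large $p$,
\begin{equation}\label{eq:LD}
\P\Big(\Big|\Big\langle\frac1p[\Div(\psi_{p})]-c_{1}(L,h_{L}),
\varphi\Big\rangle\Big|>\delta\Big)\leq e^{-cp^{n+1}}.
\end{equation}
\end{Theorem}

Let $\Vol^{L}_{2n}(U)$ and $\Vol^{L}_{2n-2}(\Div(\psi_{p})\cap U)$ be the masses
of $U$ for the positive measures
\[
\frac{c_{1}(L,h_{L})^{n}}{n!}\qquad\text{and}\qquad
[\Div(\psi_{p})]\wedge\frac{c_{1}(L,h_{L})^{n-1}}{(n-1)!},
\]
respectively. The usual choice of test forms then gives
\cite[Theorem 1.3]{DLM}.

\begin{Theorem}\label{thm:hole}
Under the same hypotheses, let $U\Subset X$ be open and nonempty. There is
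$c>0$ such that for all large $p$,
\begin{equation}\label{eq:hole}
\P\big(\Div(\psi_{p})\cap U=\varnothing\big)\leq e^{-cp^{n+1}}.
\end{equation}
If $\partial U$ has measure zero, then for each $\delta>0$ there is $c'>0$ such
that for all large $p$,
\begin{equation}\label{eq:vol}
\P\Big(\Big|\frac1p\Vol^{L}_{2n-2}(\Div(\psi_{p})\cap U)
-n\Vol^{L}_{2n}(U)\Big|>\delta\Big)\leq e^{-c'p^{n+1}}.
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{DLM}, the estimates \eqref{eq:LD} and \eqref{eq:hole} are written
without the restriction to large $p$. The statements above cover every $p$ for
which they can be true. Indeed, only finitely many values of $p$ are left out,
so after decreasing $c$ the estimates hold whenever $d_{p}\geq1$ and the event
in question has probability less than $1$. If $d_{p}=0$ there is no divisor,
and if the probability is $1$ no positive constant works. The last case does
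occur. For a line bundle of degree one on an elliptic curve, $d_{1}=1$ and the
only zero of $\psi_{1}$ is deterministic. If $U$ avoids this point, then at
$p=1$ both \eqref{eq:hole} and, for suitable $\varphi$ and $\delta$,
\eqref{eq:LD} fail.
\end{Remark}

Section \ref{sec:2} contains the standard material leading to Theorem
\ref{thm:mean}. Theorems \ref{thm:main} and \ref{thm:hole} and the inequality
\eqref{eq:key} are proved in Section \ref{sec:3}.

\section{Gaussian sections and their zero currents}\label{sec:2}

In this section $(X,\Theta)$ and $(L,h_{L})$ are arbitrary, with $d\geq1$. We
abbreviate $B(x)=P(x,x)$ and omit the metric from pointwise norms.

\subsection{The Bergman kernel function and the random series}\label{ss:series}

The series $B=\sum_{j}|S_{j}|^{2}$ converges locally uniformly to a smooth
function that does not depend on the basis \cite[Remark 1.4.3]{MM}. Since
$B\geq|S_{1}|^{2}$ and $X$ is connected, $B$ is positive almost everywhere and
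$\log B$ is locally integrable. Thus \eqref{eq:FS} is well defined.

Suppose that $d=\infty$, and put $\psi^{(m)}=\sum_{j\leq m}\eta_{j}S_{j}$. For a
compact set $K$, Doob's maximal inequality gives
\[
\E\Big[\sup_{m\geq k}\|\psi^{(m)}-\psi^{(k)}\|^{2}_{\cLL(K)}\Big]
\leq4\sum_{j>k}\|S_{j}\|^{2}_{\cLL(K)}.
\]
The right-hand side tends to $0$ as $k\to\infty$, because
$\int_{K}B\,\dV<\infty$. The partial sums are therefore almost surely Cauchy in
$\cLL(K)$. Exhausting $X$ by compact sets and using the Cauchy estimates, we see
that they converge almost surely, locally uniformly, to a holomorphic section
$\psi$.

For any $d\geq1$, the vector $\psi(x)\in L_{x}$ is a centered complex Gaussian of
variance $B(x)$. Hence $\psi\not\equiv0$ almost surely, and wherever $B(x)>0$
the variable
\begin{equation}\label{eq:xi}
\xi(x)=|\psi(x)|/\sqrt{B(x)}
\end{equation}
has the law of $|\eta_{1}|$.

\subsection{The mean: proof of Theorem \ref{thm:mean}}

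For a holomorphic section $s\not\equiv0$ and a test form $\varphi$, the
Poincar\'e--Lelong formula \cite[Theorem 2.3.3]{MM} reads
\begin{equation}\label{eq:PL}
\big\langle[\Div(s)]-c_{1}(L,h_{L}),\varphi\big\rangle
=\frac{\sqrt{-1}}{\pi}\int_{X}\log|s|\;\ddbar\varphi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
The first assertion was proved in Subsection \ref{ss:series}. By \eqref{eq:FS}
and \eqref{eq:PL},
\begin{equation}\label{eq:centered}
\big\langle[\Div(\psi)]-\gamma(L,h_{L}),\varphi\big\rangle
=\frac{\sqrt{-1}}{\pi}\int_{X}\log\xi\;\ddbar\varphi.
\end{equation}
As $\log|\eta_{1}|$ is integrable, Fubini's theorem shows that the right-hand
side is integrable, with mean
$\frac{\sqrt{-1}}{\pi}\E[\log|\eta_{1}|]\int_{X}\ddbar\varphi$. This vanishes by
Stokes' theorem.
\end{proof}

\section{Deviations of the zeros for high powers}\label{sec:3}

\subsection{Deviations and holes: proofs of Theorems \ref{thm:main} and
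\ref{thm:hole}}

We restate \eqref{eq:key} in the notation \eqref{eq:xi}. Its proof is given in
Subsection \ref{ss:key}.

\begin{Proposition}\label{prop:key}
Let $(X,\Theta)$ and $(L,h_{L})$ be arbitrary, with $d\geq1$. For every compact
set $K\subset X$,
\[
\E\Big[\exp\int_{K}|\log\xi|\,B\,\dV\Big]\leq\exp\int_{K}B\,\dV.
\]
\end{Proposition}

The geometric hypotheses enter through the leading term of the diagonal
expansion of the Bergman kernel \cite[Theorem 6.1.1]{MM}. If $g^{TX}$ is complete
and \eqref{eq:hyp} holds, then $p^{-n}P_{p}(x,x)$ converges, uniformly on compact
sets, to a positive smooth function $b_{0}(x)$. So for each compact set $K$ there
are $A\geq1$ and $p_{0}\in\N$ such that
\begin{equation}\label{eq:diag}
A^{-1}p^{n}\leq P_{p}(x,x)\leq Ap^{n},\qquad x\in K,\ p\geq p_{0}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=\overline{U}$ and $V=\int_{K}\dV$, and let $p\geq p_{0}$. Write $B_{p}$
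and $\xi_{p}$ for the functions $B$ and $\xi$ attached to $L^{p}$. By Proposition
\ref{prop:key}, Markov's inequality and \eqref{eq:diag}, outside an event of
probability at most $e^{-tp^{n}}$ we have
\[
\int_{K}|\log\xi_{p}|\,B_{p}\,\dV\leq(AV+t)p^{n}.
\]
Since $p^{-n/2}|\psi_{p}|=\xi_{p}\,(p^{-n}B_{p})^{1/2}$, a second use of
\eqref{eq:diag} yields
\[
\int_{K}\big|\log\big(p^{-n/2}|\psi_{p}|\big)\big|\,\dV
\leq A(AV+t)+\tfrac12V\log A\leq\pi C(1+t),
\]
with $C$ depending only on $A$ and $V$. The section $s=p^{-n/2}\psi_{p}$ of
$L^{p}$ has the same divisor as $\psi_{p}$, so \eqref{eq:PL} gives
\eqref{eq:uniform}.

If $\|\varphi\|=0$, the probability in \eqref{eq:LD} is zero by \eqref{eq:PL}.
Otherwise put $c=\delta/(2C\|\varphi\|)$ and $t=cp$. Once $cp\geq1$, the
right-hand side of \eqref{eq:uniform} is at most $\delta p$, and \eqref{eq:LD}
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
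Write $\omega=c_{1}(L,h_{L})$. For $\chi\in\mathscr{C}^{\infty}_{0}(X)$ put
$\varphi_{\chi}=\chi\,\omega^{n-1}/(n-1)!$, so that
$\langle\omega,\varphi_{\chi}\rangle=n\int_{X}\chi\,\omega^{n}/n!$.

Choose $\chi\geq0$, not identically zero, with support in $U$. If $\psi_{p}$ has
no zero in $U$, then $\langle[\Div(\psi_{p})],\varphi_{\chi}\rangle=0$. Hence
\eqref{eq:LD} with $\delta=\frac12\langle\omega,\varphi_{\chi}\rangle>0$ gives
\eqref{eq:hole}.

If $\partial U$ has measure zero, there are
$\chi_{1},\chi_{2}\in\mathscr{C}^{\infty}_{0}(X)$ with
$\chi_{1}\leq\mathbf{1}_{U}\leq\chi_{2}$ and
$\langle\omega,\varphi_{\chi_{2}}-\varphi_{\chi_{1}}\rangle\leq\delta/2$. For
$T=\omega$ and for $T=\frac1p[\Div(\psi_{p})]$, the mass of $U$ for the measure
$T\wedge\omega^{n-1}/(n-1)!$ lies between $\langle T,\varphi_{\chi_{1}}\rangle$
and $\langle T,\varphi_{\chi_{2}}\rangle$. The event in \eqref{eq:vol} therefore
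forces
\[
\Big|\Big\langle\frac1p[\Div(\psi_{p})]-\omega,\varphi_{\chi_{i}}
\Big\rangle\Big|>\frac{\delta}{2}\qquad\text{for }i=1\text{ or }i=2.
\]
Apply \eqref{eq:LD} to both forms, on a relatively compact open set containing
their supports, and decrease the constant to absorb the factor $2$.
\end{proof}

Taking $t=1$ in \eqref{eq:uniform}, and using the Borel--Cantelli lemma along an
exhaustion of $X$, we also get equidistribution with a rate.

\begin{Corollary}
Under the hypotheses of Theorem \ref{thm:main}, it holds almost surely that
$\langle\frac1p[\Div(\psi_{p})]-c_{1}(L,h_{L}),\varphi\rangle=\mathcal{O}(1/p)$
for every test form $\varphi$ on $X$.
\end{Corollary}

\subsection{Proof of Proposition \ref{prop:key}}\label{ss:key}

We begin with the Gaussian lemma discussed in the introduction. For
$z,b\in\C^{m}$ write $z\cdot b=\sum_{j}z_{j}b_{j}$, and let
$\eta=(\eta_{1},\ldots,\eta_{m})$.

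\begin{Lemma}\label{lem:BL}
Let $(Y,\mu)$ be a finite measure space and $b:Y\to\C^{m}$ a measurable map with
$|b(y)|=1$ for all $y$. Suppose that
\begin{equation}\label{eq:Bessel}
\sum_{j=1}^{m}\Big|\int_{Y}v\,b_{j}\,d\mu\Big|^{2}\leq\int_{Y}|v|^{2}\,d\mu
\end{equation}
for every bounded measurable $v:Y\to\C$. If $g:\C\to[0,\infty]$ is lower
semicontinuous and $\E[e^{g(\eta_{1})}]<\infty$, then
\[
\E\Big[\exp\int_{Y}g\big(\eta\cdot b(y)\big)\,d\mu(y)\Big]
\leq\E\big[e^{g(\eta_{1})}\big]^{\mu(Y)}.
\]
\end{Lemma}

\begin{proof}
The function $g$ is an increasing limit of nonnegative functions in
$\mathscr{C}^{\infty}_{0}(\C)$. By monotone convergence we may assume that it is
such a function. For $t\in[0,1]$, $w\in\C$ and $z\in\C^{m}$, define
\[
u(t,w)=\log\E\big[e^{g(w+\sqrt{1-t}\,\eta_{1})}\big],\qquad
W(t,z)=\int_{Y}u\big(t,z\cdot b(y)\big)\,d\mu(y).
\]
Here $e^{u}\geq1$ solves the backward heat equation
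$(\partial_{t}+\partial_{w}\partial_{\bar w})e^{u}=0$ with final value $e^{g}$.
Thus $u$ and $W$ are smooth and bounded, with bounded derivatives, and
\begin{equation}\label{eq:HJ}
u_{t}+u_{w\bar w}=-|u_{w}|^{2}.
\end{equation}
Let $D=\sum_{j}\partial_{z_{j}}\partial_{\bar z_{j}}$. We differentiate under the
integral sign, evaluating the derivatives of $u$ at $(t,z\cdot b(y))$. Since $W$
is real and $|b|=1$,
\begin{align*}
e^{-W}(\partial_{t}+D)e^{W}
&=\int_{Y}(u_{t}+u_{w\bar w})\,d\mu
+\sum_{j=1}^{m}\Big|\int_{Y}u_{w}\,b_{j}\,d\mu\Big|^{2}\\
&\leq-\int_{Y}|u_{w}|^{2}\,d\mu+\int_{Y}|u_{w}|^{2}\,d\mu=0,
\end{align*}
by \eqref{eq:HJ} and \eqref{eq:Bessel}. The density
$\rho=(\pi t)^{-m}e^{-|z|^{2}/t}$ of $\sqrt{t}\,\eta$ satisfies
$\partial_{t}\rho=D\rho$. Integration by parts therefore gives, for $0<t<1$,
\[
\frac{d}{dt}\E\big[e^{W(t,\sqrt{t}\,\eta)}\big]
=\E\big[\big((\partial_{t}+D)e^{W}\big)(t,\sqrt{t}\,\eta)\big]\leq0.
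\]
Hence $\E[e^{W(1,\eta)}]\leq e^{W(0,0)}$. This is the assertion, because
$u(1,\cdot)=g$ and $u(0,0)=\log\E[e^{g(\eta_{1})}]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
On the set $X'=\{S_{1}\neq0\}$, which has full measure, write
$S_{j}=\sigma_{j}\,S_{1}/|S_{1}|$. The functions $\sigma_{j}$ are orthonormal in
$\cLL(X',\dV)$. Fix a finite $m\leq d$ and set
\[
B^{(m)}=\sum_{j\leq m}|\sigma_{j}|^{2},\qquad Y=K\cap X',\qquad
d\mu=B^{(m)}\dV,\qquad b_{j}=\sigma_{j}/\sqrt{B^{(m)}}.
\]
Then $|b|=1$ and $|\eta\cdot b|=|\psi^{(m)}|/\sqrt{B^{(m)}}$, where
$\psi^{(m)}=\sum_{j\leq m}\eta_{j}S_{j}$. Moreover
\[
\int_{Y}v\,b_{j}\,d\mu
=\int_{X'}\big(\mathbf{1}_{Y}\,v\sqrt{B^{(m)}}\big)\,\sigma_{j}\,\dV,
\]
so \eqref{eq:Bessel} is Bessel's inequality for the function
$\mathbf{1}_{Y}v\sqrt{B^{(m)}}$ and the orthonormal system
$\{\overline{\sigma}_{j}\}$.

Take $g(w)=\big|\log|w|\big|$, with $g(0)=\infty$. As $|\eta_{1}|^{2}$ is a
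standard exponential variable,
\[
\E\big[e^{g(\eta_{1})}\big]\leq\E\big[|\eta_{1}|+|\eta_{1}|^{-1}\big]
=\Gamma(\tfrac32)+\Gamma(\tfrac12)=\tfrac32\sqrt{\pi}<e.
\]
Lemma \ref{lem:BL} now gives
\[
\E\bigg[\exp\int_{Y}\Big|\log\frac{|\psi^{(m)}|}{\sqrt{B^{(m)}}}\Big|\,
B^{(m)}\,\dV\bigg]\leq e^{\mu(Y)}\leq\exp\int_{K}B\,\dV.
\]
If $d<\infty$, take $m=d$. If $d=\infty$, let $m\to\infty$. Then $B^{(m)}\to B$
and, almost surely, $\psi^{(m)}\to\psi$ at every point of $Y$. Fatou's lemma,
applied first to the integral and then to the expectation, finishes the proof.
\end{proof}

\begin{Remark}
If $\mu$ is a probability measure, Lemma \ref{lem:BL} is a consequence of
Jensen's inequality. That case leads to estimates of Offord type, of order
$e^{-cp}$. Condition \eqref{eq:Bessel} allows $\mu$ to have mass of order
$p^{n}$, and this accounts for the additional factor $p^{n}$ in the exponent.
\end{Remark}

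\subsection{Remarks on the flat model and on Toeplitz operators}

\begin{Example}[Bargmann--Fock space]
Let $X=\C^{n}$ with $\Theta=\frac{\sqrt{-1}}{2\pi}\sum_{j}dz_{j}\wedge d\bar z_{j}$,
and let $L$ be trivial with $|1|^{2}=e^{-|z|^{2}}$. Then
$\psi=\sum_{\alpha}\eta_{\alpha}z^{\alpha}/\sqrt{\alpha!}$, $B\equiv1$ and
$\gamma(L,h_{L})=\Theta$. Fix a nonzero smooth $\chi\geq0$ with compact support in
the open unit ball, and put $\varphi_{r}=\chi(z/r)\Theta^{n-1}$. The numbers
$\langle\Theta,\varphi_{r}\rangle$ and $\|\varphi_{r}\|$ are positive constant
multiples of $r^{2n}$ and $r^{-2}$. If $\psi$ has no zero in $\{|z|<r\}$, then
\eqref{eq:centered} forces $\int_{|z|\leq r}|\log\xi|\,\dV\geq c_{n}r^{2n+2}$,
with $c_{n}>0$ depending only on $n$ and $\chi$. Proposition \ref{prop:key} gives,
for every $r>0$,
\[
\P\big(\psi(z)\neq0\text{ for }|z|<r\big)
\leq\exp\Big(\frac{r^{2n}}{n!}-c_{n}r^{2n+2}\Big).
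\]
This recovers the upper bounds of \cite{ST,Zr}. The lower bounds proved there
show that the order $r^{2n+2}$ is optimal.
\end{Example}

\begin{Remark}
Let $0\leq f\leq1$ be smooth, compactly supported and not identically zero. The
$\cLL$-holomorphic random section attached to $f$ in \cite{DLM} has the law of
$\sum_{j}\lambda_{j}\eta_{j}S_{j}$, where $\{S_{j}\}$ is an orthonormal eigenbasis
of the Toeplitz operator $T_{f}$, with eigenvalues $0<\lambda_{j}\leq1$. Bessel's
inequality remains true for the family $\{\lambda_{j}S_{j}\}$. The proofs of
Theorem \ref{thm:mean} and Proposition \ref{prop:key} therefore apply unchanged,
with $B$ replaced by $T_{f}^{2}(x,x)=\sum_{j}\lambda_{j}^{2}|S_{j}(x)|^{2}$. Under
the hypotheses of Theorem \ref{thm:main}, $p^{-n}T^{2}_{f,p}(x,x)$ converges
locally uniformly to $b_{0}f^{2}$ \cite[Chapter 7]{MM}, which supplies
\eqref{eq:diag} on compact subsets of $\{f>0\}$. Theorems \ref{thm:main} and
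\ref{thm:hole} thus hold for these sections when $U\Subset\{f>0\}$. For sets on
which $f$ may vanish, and for nonsmooth symbols, see \cite{DLM24}.
\end{Remark}

\end{document}
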